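\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cJ}{\mathcal J}
\newcommand{\gc}{\mathfrak c}\renewcommand{\gg}{\mathfrak g}\newcommand{\gm}{\mathfrak m}
\newcommand{\gq}{\mathfrak q}\newcommand{\gu}{\mathfrak u}\newcommand{\gn}{\mathfrak n}
\newcommand{\gf}{\mathfrak f}\newcommand{\gs}{\mathfrak s}\newcommand{\gJ}{\mathfrak J}
\newcommand{\wh}{\widehat}\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
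\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}

\title[Generating functions and Levi degenerate models]
{Generating functions and homogeneous models\\ for Levi degenerate CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Santi on homogeneous
models for $k$-nondegenerate CR hypersurfaces. We write the contact algebra as
a polynomial ring, in which the universal CR subalgebra is the ideal of a
linear subspace and the core of a model is its restriction to the conjugate
subspace. We first show that every model is finite-dimensional and defines a
global homogeneous CR manifold of the prescribed type. We then obtain models
for all admissible $7$-dimensional $2$-nondegenerate cores at once, by factoring a
binary quadratic form. Finally we prove existence and uniqueness of the
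$7$-dimensional $3$-nondegenerate model with a few brackets of polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A CR manifold of hypersurface type is a manifold $M$ with a corank one
distribution $\cD$ and a complex structure $\cJ$ on $\cD$ whose
$+i$-eigenbundle $\cD^{10}$ is involutive. When the Levi form is
nondegenerate, Tanaka's prolongation \cite{Ta} produces a finite-dimensional
graded Lie algebra and with it a homogeneous model for $M$. For
$k$-nondegenerate manifolds with $k\geq2$, Santi \cite{San} replaced Tanaka's
symbol by a graded vector space $\gm$, the \emph{core}. He defined a
\emph{model of type $\gm$} to be a graded subalgebra $\gg$ of the contact
algebra $\gc$ which is compatible with $\gm$, and proved three main results:
\begin{itemize}
\item[(I)] a model of type $\gm$ is finite-dimensional and defines a locally
homogeneous CR manifold with core $\gm$ \cite[Thm.~4.2]{San};
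\item[(II)] each of the seven admissible $7$-dimensional $2$-nondegenerate
cores has a model and a globally defined homogeneous CR manifold, and the
core distinguishes these manifolds \cite[Thm.~5.1]{San};
\item[(III)] the $7$-dimensional $3$-nondegenerate core has a unique maximal
model, which has dimension $8$ and a globally defined homogeneous CR manifold
\cite[Thm.~6.1]{San}.
\end{itemize}
The proof of (I) in \cite{San} takes finite-dimensionality from an analytic
theorem. The proof of (II) uses two orbit classifications on
$\mathbb P^2(\bC)$, Satake diagrams and lists of real Cartan subalgebras. The
proof of (III) solves several linear and nonlinear systems, obtained from
formulas for the brackets of the irreducible components of $\gc$
\cite[Prop.~3.2]{San} whose long proof is omitted there.

These results have since been revisited. Marini, Medori, Nacinovich and Spiro
\cite{MMNS} derived a general finiteness theorem for CR algebras from Tanaka's
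criterion. Porter and Zelenko \cite{PZ} classified in every dimension the
regular $2$-nondegenerate symbols with one-dimensional Levi kernel, using
antilinear operators, and computed their prolongations; see also Sykes
\cite{Syk}. Kruglikov and Santi \cite{KS} identified the algebra in (III) with
$\mathfrak{gl}_2(\bR)\ltimes S^3\bR^2$ and related it to fourth order ODEs.
By a much longer analysis they also proved that it gives the only locally
homogeneous $3$-nondegenerate hypersurface of dimension $7$.

The \textbf{main aim} of this paper is to prove (I), (II) and (III) by
elementary manipulations of polynomials. We describe contact vector fields by
their generating functions, a device which goes back to Lie. The bracket of $\gc$ is
then the single formula \eqref{bracket}, and the conditions defining a model
say that setting some of the variables to zero maps $\gg$ onto the holomorphic
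part of $\gm$. The definitions are those of \cite{San}, but we use none of its
results. Apart from basic Lie theory and linear algebra we need only two
classical facts, stated in \S\ref{sec:CRalg} and at the start of \S\ref{sec:univ}.

One point in (II) needs a correction. The seven cores are pairwise
inequivalent if isomorphisms are required to preserve an orientation of
$TM/\cD$. Without this requirement exactly two of them are isomorphic, and so
are their models. This leaves six classes, in agreement with the count in
\cite{PZ}. Theorem \ref{thm:two} covers both conventions.

\smallskip
The paper is arranged as follows. In \S\ref{sec:prelim} we recall cores and CR
algebras, and in \S\ref{sec:univ} we express the universal CR algebra in
terms of polynomials. In \S\ref{sec:models} we prove (I) as Theorem
\ref{thm:general}. The proof also gives the bound $\gg^p=0$ for $p>4k-2$ and
the global existence of the manifold for \emph{every} model, which \cite{San} checks
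case by case. We then determine the admissible cores. Statement (II)
is Theorem \ref{thm:two} in \S\ref{sec:two}, and (III) is Theorem
\ref{thm:three} in \S\ref{sec:three}. The classifications of non-admissible
cores and of semisimple models in \cite{San} are not needed for (I)--(III),
and we do not reprove them.

\smallskip\noindent
\emph{Notations.} A hat denotes complexification and a bar denotes
conjugation. We write $\Re W$ for the real points of a conjugation-invariant
space $W$, and $\langle\cdots\rangle$ for a linear span. Subscripted variables
denote partial derivatives.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{The Freeman sequence and the core}

The Freeman sequence \cite{Fr} of $(M,\cD,\cJ)$ starts with
$\cF^{10}_{-1}=\cD^{10}$. For $p\geq0$, the sections of $\cF^{10}_p$ are the
sections $X$ of $\cF^{10}_{p-1}$ such that
$[X,\cD^{01}]\subset\cF^{10}_{p-1}\oplus\cD^{01}$. All ranks are assumed
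constant. The manifold is \emph{$k$-nondegenerate} if
$\cF^{10}_{k-2}\neq0=\cF^{10}_{k-1}$. Its \emph{core} at a point is the graded
real vector space $\gm=\bigoplus_{p=-2}^{k-2}\gm^p$ given by the fibers of
\[
\gm^{-2}=TM/\cD\,,\qquad
\wh\gm^p=\gm^{p(10)}\oplus\overline{\gm^{p(10)}}\,,\qquad
\gm^{p(10)}=\cF^{10}_p/\cF^{10}_{p+1}\quad(p\geq-1)\,.
\]
It is endowed with the operations induced by commutators of vector fields:
the Levi form $\Lambda^2\gm^{-1}\to\gm^{-2}$ and the higher Levi forms
$\gm^{p(10)}\times\overline{\gm^{-1(10)}}\to\gm^{p-1(10)}$, $p\geq0$.
The integer $\hgt(\gm)=k-2$ is the \emph{height}, and $M$ is \emph{of type
$\gm$} (strongly regular, in \cite{San}) if its core is isomorphic to $\gm$ at
every point. By construction a local CR diffeomorphism induces isomorphisms of
cores. A \emph{co-orientation} of $M$ is an orientation of $TM/\cD$.

\subsection{CR algebras}\label{sec:CRalg}

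We use the following standard dictionary, see \cite{MN} and
\cite[\S\S4--5]{Fel}. Let $G$ be a Lie group with Lie algebra $\gg$, let
$\gq\subset\wh\gg$ be a complex subalgebra, and let $G_o$ be a closed connected
subgroup with Lie algebra $\gg_o=\gg\cap\gq$. Then $M=G/G_o$ has a unique
invariant CR structure with $\cD^{10}=\gq/(\gq\cap\bar\gq)$ at the base point.
There $\cF^{10}_p=\gq_p/(\gq\cap\bar\gq)$, where
\begin{equation}\label{freeman}
\gq_{-1}=\gq\,,\qquad
\gq_p=\{f\in\gq_{p-1}\mid[f,\bar\gq]\subset\gq_{p-1}+\bar\gq\}\,,
\end{equation}
and the operations of the core are induced by the bracket of $\wh\gg$. (All the
bundles involved lift to left-invariant distributions on $G$.) The pair
$(\gg,\gq)$ is called the \emph{CR algebra} of $M$.

\section{The universal CR algebra in terms of polynomials}\label{sec:univ}

The \emph{contact algebra} $\gc=\bigoplus_{p\geq-2}\gc^p$ of degree $n$ is the
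maximal transitive prolongation of the $(2n+1)$-dimensional Heisenberg algebra
$\gc_-=\gc^{-2}\oplus\gc^{-1}$. Transitivity means that no nonzero element of
degree $p\geq0$ commutes with $\gc^{-1}$. Classically, $\gc$ is the algebra of
polynomial contact vector fields (see \cite{Kac,MT}). In terms of generating
functions,
\[
\gc=\bR[x_1,\dots,x_n,y_1,\dots,y_n,t]\,,
\]
where $x_j,y_j$ have weight $1$, $t$ has weight $2$, and $\gc^p$ consists of the
polynomials of weight $p+2$. The bracket of $f\in\gc^p$ and $g\in\gc^q$ is
\begin{equation}\label{bracket}
[f,g]=\{f,g\}+q\,f_t\,g-p\,f\,g_t\,,\qquad
\{f,g\}=\sum_j(f_{x_j}g_{y_j}-f_{y_j}g_{x_j})\,.
\end{equation}
In particular $E=t$ is the grading element, and
\begin{equation}\label{neg}
[1,f]=2f_t\,,\qquad[v,f]=\{v,f\}+vf_t\qquad(v\in\gc^{-1})\,.
\end{equation}

Fix a signature $(r,s)$, with $r+s=n$ and $r\geq s$. Let $\ve_j=1$ for
$j\leq r$ and $\ve_j=-1$ for $j>r$, and set
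\[
z_j=\tfrac12(x_j+i\ve_jy_j)\,,\qquad V=\langle z_1,\dots,z_n\rangle_\bC\,,
\qquad\gJ=2\sum_j\ve_jz_j\bar z_j\in\gc^0\,.
\]
Then $\{z_j,z_l\}=0$ and $\{z_j,\bar z_l\}=-\frac i2\ve_j\delta_{jl}$, so
$h(u,v)=2i\{u,\bar v\}$ is a Hermitian form of signature $(r,s)$ on $V$. The
operator $\ad\gJ$ multiplies the monomial $z^\alpha\bar z^\beta t^m$ by
$i(|\alpha|-|\beta|)$. It is thus a complex structure on $\gc^{-1}$, with
holomorphic part $V$.

The \emph{universal CR algebra} of \cite{San} is the pair $(\gc,\gu)$, where
$\gu=\bigoplus\gu^p$ and $\gu^p$ is the sum of the eigenspaces of $\ad\gJ$ in
$\wh\gc^p$ with eigenvalue different from $-i(p+2)$. Our main tool is the
restriction map
\[
\pi:\wh\gc=\bC[z,\bar z,t]\longrightarrow\bC[z]\,,\qquad\pi f=f|_{\bar z=t=0}\,.
\]

\begin{lemma}\label{lem:pi}
On $\wh\gc^p$ the map $\pi$ is the projection onto the eigenspace $S^{p+2}V$ of
$\ad\gJ$ with eigenvalue $i(p+2)$. The space $\bar\gu=\ker\pi$ is a Lie
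subalgebra, and for all $f\in\wh\gc$
\begin{equation}\label{deriv}
\pi[\bar z_j,f]=[\bar z_j,\pi f]=\tfrac i2\ve_j\,\partial_{z_j}(\pi f)\,,
\qquad\pi[t,f]=[t,\pi f]\,.
\end{equation}
\end{lemma}

\begin{proof}
A monomial of weight $p+2$ has eigenvalue $i(p+2)$ exactly when it involves
only the $z_j$. This gives the first claim and shows that $\bar\gu=\ker\pi$ is the
ideal of the polynomial ring generated by the $\bar z_j$ and $t$. These
generators commute for $\{\cdot,\cdot\}$, so each of the three terms in
\eqref{bracket} lies in the ideal when $f$ and $g$ do. The first formula in
\eqref{deriv} follows from \eqref{neg}, and the second holds because $\pi$
preserves weights.
\end{proof}

In \cite{San} a core enters the definition of a model as a subspace of $\gc$,
and we define it in that form.

\begin{definition}
A \emph{core} of signature $(r,s)$ is a finite-dimensional space
$\gm=\gc_-\oplus\bigoplus_{p\geq0}\gm^p$ with
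$\gm^p=\Re(\gm^{p(10)}\oplus\overline{\gm^{p(10)}})$. Here
$\gm^{p(10)}\subset S^{p+2}V$ is a complex subspace, $\gm^{-1(10)}=V$, and
$\partial_{z_j}\gm^{p(10)}\subset\gm^{p-1(10)}$ for all $j$ and $p\geq0$. The Levi
forms are the brackets with $\overline V$.
\end{definition}

Nothing is lost: in an abstract core \cite[Def.~2.2]{San} the iterated Levi
forms embed $\gm^{p(10)}$, by definition, in
$\wh\gm^{-2}\otimes S^{p+2}\overline V{}^*\simeq S^{p+2}V$.

Let $\Aut(\gc,\gJ)$ be the group of graded automorphisms of $\gc$ commuting
with $\ad\gJ$. An element of this group acts on $\gc^{-2}$ by a scalar
$\lambda\in\bR^\times$, and on $V$ by a map $A$ with
$h(Au,Av)=\lambda h(u,v)$. By transitivity it is determined by $A$. Conversely,
\eqref{bracket} shows that every such $A$ comes from the automorphism
\begin{equation}\label{aut}
f(z,\bar z,t)\longmapsto
\lambda\,f\big(\lambda^{-1}Az,\ \lambda^{-1}\overline{Az},\ \lambda^{-1}t\big)\,,
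\qquad Az=(Az_1,\dots,Az_n)\,.
\end{equation}
A homogeneous polynomial of positive degree is determined by its derivatives.
Hence an isomorphism of cores is also determined by its restriction to $\gc_-$,
and so it is induced by some map \eqref{aut}. It preserves the co-orientation
exactly when $\lambda>0$. The Lie algebra of $\Aut(\gc,\gJ)$ is
$\bR E\oplus\Re(V\overline V)$, and its action on $V$ identifies $\Re(V\overline V)$ with
$\gu(r,s)$.

\section{Models for $k$-nondegenerate CR manifolds}\label{sec:models}

\subsection{The homogeneous CR manifold of a model}

For a graded subalgebra $\gg$ of $\gc$ we put $\gq=\wh\gg\cap\gu$ and
$\gq^p=\wh\gg^p\cap\gu^p$.

\begin{definition}[{\cite[Def.~4.1]{San}}]
A \emph{model of type $\gm$} is a graded subalgebra $\gg\subset\gc$ which
contains $\gc_-$ and $E$ and satisfies
\begin{equation}\label{model}
\wh\gg^p=\gq^p+\bar\gq^p\,,\qquad\pi(\gq^p)=\gm^{p(10)}\qquad\text{for all }p\geq0\,.
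\end{equation}
Models are \emph{isomorphic} if they are related by $\Aut(\gc,\gJ)$. A model
is \emph{maximal} if no other model contains it.
\end{definition}

\begin{lemma}\label{lem:crit}
Conditions \eqref{model} hold if and only if the real space $\gg^p$ satisfies
$\pi(\gg^p)=\gm^{p(10)}$ for all $p\geq0$.
\end{lemma}

\begin{proof}
Assume \eqref{model}. As $\pi$ vanishes on $\bar\gq$, we have
$\pi(\gg^p)\subset\pi(\gq^p)$. Equality holds because $\pi(f+\bar f)=\pi f$ for
$f\in\gq^p$.

Conversely, assume $\pi(\gg^p)=\gm^{p(10)}$, so that
$\pi(\wh\gg^p)=\gm^{p(10)}$ too. Given $P\in\gm^{p(10)}$, choose $f,g\in\gg^p$ with
$\pi f=P$ and $\pi g=-iP$. Then $F=\frac12(f+ig)$ has $\pi F=P$ and
$\pi\bar F=0$, so $F\in\gq^p$. Thus $\pi(\gq^p)=\pi(\wh\gg^p)$. This gives both
conditions, since the kernel of $\pi$ in $\wh\gg^p$ is $\bar\gq^p$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\gg$ be a model of type $\gm$ and let $k=\hgt(\gm)+2$. Then:
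\begin{itemize}
\item[(i)] $\gq=\bigoplus_{p\geq-1}\gq^p$ is a graded subalgebra of $\wh\gg$, and
$\gg_o=\gg\cap\gu$ is graded in nonnegative degrees;
\item[(ii)] $\gg^p=0$ for $p>4k-2$, so $\gg$ is finite-dimensional;
\item[(iii)] in any Lie group $G$ with Lie algebra $\gg$, the connected subgroup
$G_o$ with Lie algebra $\gg_o$ is closed;
\item[(iv)] the homogeneous CR manifold $M=G/G_o$ with CR algebra $(\gg,\gq)$ is
a $k$-nondegenerate hypersurface of type $\gm$, with
$\gq_p=(\gq\cap\bar\gq)+\bigoplus_{j\geq p}\gq^j$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) This follows from Lemma \ref{lem:pi}, since $\pi$ is injective on the real
space $\gc_-$.

\smallskip
(ii) Put $w=t-i\gJ$, the usual holomorphic coordinate on the hyperquadric. By
\eqref{neg}, $\ad z_j$ and $\ad1$ are derivations of the polynomial ring, and
$[z_j,w]=0$. In the variables $(z,\bar z,w)$ we therefore have
$\ad z_j=-\frac i2\ve_j\,\partial/\partial\bar z_j$ and
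$\ad1=2\,\partial/\partial w$, while $\pi$ sets $\bar z=w=0$. So all
coefficients of an element $f=\sum f_{\beta m}(z)\bar z^\beta w^m$ of $\wh\gg$
belong to $\pi(\wh\gg)$, which consists of polynomials of degree at most $k$.
The same applies to $\bar f$. Hence
\begin{equation}\label{degrees}
\deg_zf\leq k\ \text{ in the variables }(z,\bar z,w)\,,\qquad
\deg_{\bar z}f\leq k\ \text{ in the variables }(z,\bar z,\bar w)\,.
\end{equation}

We show that a nonzero polynomial $f$ of weight $d$ satisfying \eqref{degrees}
has $d\leq4k$. Monomials in either system of variables are eigenvectors of
$\ad\gJ$, so the $\ad\gJ$-components of $f$ again satisfy \eqref{degrees}. We
may thus assume $[\gJ,f]=ief$ and, after replacing $f$ by $\bar f$ if necessary,
$e\geq0$. Every monomial $z^\alpha\bar z^\beta w^m$ of $f$ then has
$|\beta|\leq|\alpha|\leq k$, so $f$ is divisible by a power $w^m$ with
$2m\geq d-2k$. But $w=\bar w-2i\gJ$ has degree one in $\bar z$ in the second
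system of variables. Hence $m\leq k$ and $d\leq4k$.

\smallskip
(iii) We use the normalizer of $\gq$, as in the anticanonical fibration of
\cite{AHR}. The subgroup $\{g\in G\mid\operatorname{Ad}(g)\gq=\gq\}$ is closed,
and its Lie algebra contains $\gg_o$. An element $f$ of this Lie algebra is real,
so it also normalizes $\bar\gq$, which contains the $\bar z_j$ and $t$. By the first
formula in \eqref{deriv} the polynomial $\pi f$ is constant, and by the second
the constant is zero. Thus $f\in\gg_o$, and $G_o$ is the identity component of a
closed subgroup.

\smallskip
(iv) For $p\geq-1$ let $\gf_p=\bar\gq+\bigoplus_{j\geq p}\wh\gg^j$. This is the
set of $f\in\wh\gg$ such that $\pi f$ vanishes to order at least $p+2$ at the
origin. By \eqref{model}, $\gf_{-1}=\gq+\bar\gq$. This space has codimension
one, so $M$ is a hypersurface. Since $\bar\gq\subset\gf_p\subset\gq+\bar\gq$, we
also have $\gf_p=(\gq\cap\gf_p)+\bar\gq$.

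We claim that $\gq_p=\gq\cap\gf_p$. This is clear for $p=-1$. If it holds for
$p-1$, then \eqref{freeman} reads
\[
\gq_p=\{f\in\gq\cap\gf_{p-1}\mid[f,\bar\gq]\subset\gf_{p-1}\}\,.
\]
We have $[\gf_p,\bar\gq]\subset\gf_{p-1}$, as $\bar\gq$ is a subalgebra lying in
degrees $\geq-1$. Conversely, if $f\in\gq_p$, then $\pi f(0)=0$ and, by
\eqref{deriv}, all first derivatives of $\pi f$ vanish to order at least $p+1$.
So $f\in\gf_p$. This proves the claim and the formula for $\gq_p$.

It follows that $\pi$ identifies $\gq_p/\gq_{p+1}\simeq\gf_p/\gf_{p+1}$ with
$\gm^{p(10)}$. By \eqref{deriv} this identification respects the brackets with
$\overline V$, and the negative part of the core is $\gg_-=\gc_-$. Hence the
core is $\gm$ at the base point, and by homogeneity at every point. Finally
$\gq_p=\gq\cap\bar\gq$ exactly for $p\geq k-1$.
\end{proof}

As $G_o$ is connected, the element $1\in\gg^{-2}$ defines an invariant
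co-orientation of $M$.

\subsection{Admissible cores in dimension $7$}

A core of dimension $7$ and height $0$ has $n+\dim_\bC\gm^{0(10)}=3$ and
$0\neq\gm^{0(10)}\subset S^2V$. Hence $n=2$ and $\gm^{0(10)}=\bC P$ for a nonzero
binary quadratic form $P$, which we factor as
\[
P=ab\,,\qquad a,b\in V\,.
\]
Let $\gn_\sharp$ be the stabilizer of $\bC P$ in $\bR E\oplus\gu(r,s)$. It
contains $E$ and $\gJ$. The core is \emph{admissible} \cite[Def.~4.7]{San} if
$\gn_\sharp\neq\langle E,\gJ\rangle$, that is, if some nonzero
$Y\in\mathfrak{su}(r,s)$ preserves $\bC P$.

\begin{proposition}\label{prop:adm}
The core is admissible if and only if one of the following holds:
\begin{itemize}
\item[(a)] $a$ and $b$ are proportional;
\item[(b)] $a,b$ is a basis of $V$ with $h(a,b)=0$;
\item[(c)] $a,b$ is a basis of $V$ with $h(a,a)=h(b,b)=0$.
\end{itemize}
Up to isomorphisms with $\lambda>0$ there are exactly seven admissible cores,
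listed below. If $\lambda<0$ is allowed, cores $3$ and $4$ become isomorphic
and there are no other coincidences.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
&1&2&3&4&5&6&7\\\hline
(r,s)&(2,0)&(2,0)&(1,1)&(1,1)&(1,1)&(1,1)&(1,1)\\
P&z_1^2&z_1z_2&z_1^2&z_2^2&(z_1+z_2)^2&z_1z_2&z_1^2-z_2^2\\
\text{case}&\mathrm{(a)}&\mathrm{(b)}&\mathrm{(a)}&\mathrm{(a)}&\mathrm{(a)}&\mathrm{(b)}&\mathrm{(c)}\\
\text{name in \cite{San}}&\gm_1&\gm_0&\gm_1&\gm_{-1}&\gm_{\rm null}&\gm_{<0}&\gm_0\\\hline
\end{array}
\]
\end{proposition}

\begin{proof}
Let $a,b$ be a basis. If $(Ya)b+a(Yb)\in\bC ab$, then $a$ divides $Ya$ and $b$
divides $Yb$. So the nonzero traceless maps preserving $\bC P$ are given by
$Ya=\mu a$, $Yb=-\mu b$ with $\mu\neq0$. Such a map is skew-Hermitian exactly
when
\[
(\mu+\bar\mu)h(a,a)=(\mu+\bar\mu)h(b,b)=(\mu-\bar\mu)h(a,b)=0\,.
\]
This forces (b) or (c), and in these cases $\mu=i$, respectively $\mu=1$, is a
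solution. Any nonzero vector $a$ belongs to a basis as in (b) or (c), and the
corresponding $Y$ preserves $\bC a^2$. So case (a) is admissible too.

After rescaling and reordering, all bases as in (b) have the same Gram matrix,
and so do all bases as in (c), which exist only in signature $(1,1)$. Hence
$\mathrm U(r,s)$ is transitive on the cores of case (b), on those of case (c),
and on those of case (a) with $h(a,a)$ positive, negative or zero. This gives
the table. The signature, the case and, in case (a), the sign of $h(a,a)$ are
invariant when $\lambda>0$. A map with $\lambda<0$ exists only in signature
$(1,1)$, and it changes only the sign of $h(a,a)$. The exchange
$z_1\leftrightarrow z_2$ is such a map.
\end{proof}

\section{The $2$-nondegenerate models in dimension $7$}\label{sec:two}

The algebra in the next theorem is used in \cite[Thm.~5.4]{San} for the four
cores of case (a). We show that it works for all seven, so that they are regular symbols
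in the sense of \cite{PZ}.

\begin{theorem}\label{thm:two}
For each of the seven admissible cores $\gm$,
\[
\gg=\gc^{-2}\oplus\gc^{-1}\oplus(\gn_\sharp\oplus\gm^0)
\]
is a model of type $\gm$. It gives a globally defined $7$-dimensional
$2$-nondegenerate homogeneous CR manifold $M=G/G_o$ of type $\gm$.
Manifolds with non-isomorphic cores are not CR diffeomorphic, even locally.
More precisely, no two of the seven are locally equivalent as co-oriented CR
manifolds, and only those of cores $3$ and $4$ are locally equivalent as CR
manifolds.
\end{theorem}

\begin{proof}
The real Lie algebra $\gn_\sharp$ preserves the lines $\bC P$ and $\bC\bar P$. So
$\gg$ is a subalgebra as soon as the real element $i[P,\bar P]$ lies in
$\gn_\sharp$. By the Leibniz rule,
\[
[P,\bar P]=\{a,\bar a\}\,b\bar b+\{b,\bar b\}\,a\bar a
+\{a,\bar b\}\,b\bar a+\{b,\bar a\}\,a\bar b\ \in\ V\overline V\,,
\]
and $[u\bar v,P]=u\,(\{\bar v,a\}b+\{\bar v,b\}a)$ for $u,v\in V$. In case (a),
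$[P,\bar P]$ is a multiple of $a\bar a$. In case (b) it is a combination of
$a\bar a$ and $b\bar b$, and in case (c) of $a\bar b$ and $b\bar a$. In each
case the formula for $[u\bar v,P]$ shows that these products preserve $\bC P$.
Hence $\gg$ is a subalgebra.

As $\pi$ vanishes on $\gn_\sharp$, we have $\pi(\gg^0)=\bC P$, and $\gg$ is a model
of type $\gm$ by Lemma \ref{lem:crit}. Theorem \ref{thm:general} provides $M$.
The inequivalences follow from Proposition \ref{prop:adm}, since the core is a
local invariant. Finally, the automorphism \eqref{aut} given by
$z_1\leftrightarrow z_2$ and $\lambda=-1$ preserves $\gu$ and maps the model of core
$3$ onto that of core $4$. These two CR algebras are therefore isomorphic.
\end{proof}

\begin{remark}
Although Theorem \ref{thm:two} does not need them, the three simple models of
\cite[Thm.~5.3]{San} are easily recovered. In cases (b) and (c), the element $Y$
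from the proof of Proposition \ref{prop:adm} acts on $\gc^{-1}$ as a complex,
respectively para-complex, structure. Its centralizer in
$\mathfrak{sp}(\gc^{-1})$ has dimension four, so it equals
$\langle\gJ,Y\rangle\oplus\gm^0$. Thus, for cores $2$, $6$ and $7$, $\gg$ is the
nonpositive part of the contact grading of $\gs=\mathfrak{su}(2,2)$,
$\mathfrak{su}(1,3)$ and $\mathfrak{sl}_4(\bR)$, respectively. By
\cite[Thm.~5.3]{Y}, $\gs$ is the maximal transitive prolongation of $\gg$, and so
$\gs\subset\gc$. Since $\gs^p$ is dual to $\gs^{-p}$, the eigenvalues of $\ad\gJ$
are $\pm i$ on $\wh\gs^1$ and $0$ on $\wh\gs^2$. Hence $\pi$ vanishes on both,
and $\gs$ is a model of type $\gm$.
\end{remark}

\section{The $3$-nondegenerate model in dimension $7$}\label{sec:three}

In this section $n=1$, and we drop the indices of $x,y,z$. There is exactly one
core of each height $\ell$, given by $\gm^{p(10)}=\bC z^{p+2}$ for $p\leq\ell$.
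A $7$-dimensional core of positive height must have $n=1$ and $\ell=1$, so it is
unique. From \eqref{bracket} we get
\begin{equation}\label{rules}
[y,f]=-f_x+yf_t\,,\qquad[xy,f]=yf_y-xf_x\,,\qquad
[x^m,f]=mx^{m-1}f_y-(m-2)x^mf_t\,.
\end{equation}
Moreover $\pi x=z$ and $\pi y=-iz$.

\begin{theorem}\label{thm:three}
The $8$-dimensional space
\[
\gg_*=\langle1\rangle\oplus\langle x,\,y\rangle\oplus\langle t,\,x^2,\,xy\rangle
\oplus\langle x^3,\,x^2y+3tx\rangle
\]
is a model whose type is the $7$-dimensional core of height $1$. Every model
with $n=1$ whose core has positive height is isomorphic to $\gg_*$. In
particular $\gg_*$ is maximal, and it is the unique model of its type up to
isomorphism. With $Z_0=zx$ and $Z_1=zx^2+\frac{3i}2tx$, its Freeman sequence is
\[
\gq=\langle z,E,Z_0,Z_1\rangle\,,\quad\gq_0=\langle E,Z_0,Z_1\rangle\,,\quad
\gq_1=\langle E,Z_1\rangle\,,\quad\gq_2=\gq\cap\bar\gq=\langle E\rangle\,.
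\]
It gives a globally defined $7$-dimensional $3$-nondegenerate homogeneous CR
manifold $G/G_o$, where $G_o$ has Lie algebra $\bR E$.
\end{theorem}

The elements $Z_0$ and $Z_1$ are the generators $M$ and $N$ of
\cite[Thm.~6.1]{San}, where a linear term $v$ in an element of degree $1$ stands for
our $-\frac12tv$.

\begin{proof}
\emph{Step 1. Existence.}
Let $F=x^2y+3tx$. The elements $t$ and $xy$ act diagonally on the given basis,
and the powers of $x$ commute with each other. The remaining brackets are
\[
[x^m,y]=mx^{m-1}\,,\qquad[x^m,F]=2(3-m)x^{m+1}\,,\qquad[y,F]=xy-3t\,,
\]
so $\gg_*$ is a subalgebra. The map $\pi$ sends $x^2,xy,x^3,F$ to
$z^2,-iz^2,z^3,-iz^3$. By Lemma \ref{lem:crit}, $\gg_*$ is a model of the stated
type. The kernel of $\pi$ in $\wh\gg_*$ is spanned by
$\bar z,t,\bar Z_0,\bar Z_1$, because $Z_1=\frac12(x^3+iF)$. The last two
assertions of the theorem now follow from Theorem \ref{thm:general}.

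\smallskip\noindent
\emph{Step 2. A divisibility condition.}
Let $\gg$ be any model with $n=1$ and core of height $\ell\geq1$. Since
$t\in\gg$ and $\pi(\gg^0)=\bC z^2$, the intersection of $\gg$ with
$\langle x^2,xy,y^2\rangle\simeq\mathfrak{sl}_2(\bR)$ is a subalgebra of
dimension at least two. It therefore contains the stabilizer of a line in
$\gc^{-1}$. As in \cite{San}, we apply a rotation
$\mathrm U(1)\subset\Aut(\gc,\gJ)$ and assume that $x^2,xy\in\gg$.

Then each $\gg^p$ is spanned by eigenvectors of $\ad(xy)$. By \eqref{rules}, an
eigenvector has the form
\begin{equation}\label{eigen}
c\,x^{p+2-j}y^j+t\cdot(\cdots)\,,\qquad c\in\bR\,,
\end{equation}
and its image under $\pi$ is $c(-i)^jz^{p+2}$. As $\pi(\gg^p)=0$ for $p>\ell$,
we conclude that
\begin{equation}\label{div}
\text{every element of $\gg^p$ with $p>\ell$ is divisible by $t$.}
\end{equation}

\smallskip\noindent
\emph{Step 3. The height is $1$ and $\gg\supset\gg_*$.}
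Since $\pi(\gg^\ell)$ contains $iz^{\ell+2}$, the space $\gg^\ell$ contains an
eigenvector \eqref{eigen} with $c\neq0$ and $j$ odd. Applying
$\ad x^2=2x\,\partial_y$ to it $j-1$ times gives an eigenvector proportional to
\[
f=x^{\ell+1}y+\kappa\,tx^\ell\in\gg^\ell\,,\qquad\kappa\in\bR\,.
\]
One more application gives $x^{\ell+2}\in\gg$, and then $\ad y$ gives $x^m\in\gg$
for all $m\leq\ell+2$. For $3\leq m\leq\ell+2$ the bracket
\[
[x^m,f]=\big(m-(m-2)\kappa\big)\,x^{m+\ell}
\]
lies in degree $m+\ell-2>\ell$, so it vanishes by \eqref{div}. The value $m=3$
gives $\kappa=3$, whereas $m=4$ would give $\kappa=2$. Hence $\ell=1$, $f=F$ and
$\gg\supset\gg_*$.

\smallskip\noindent
\emph{Step 4. Equality.}
If $y^2\in\gg$, then applying $\ad y^2=-2y\,\partial_x$ three times to $x^3$ gives
$y^3\in\gg$. But $[x^3,y^3]=9x^2y^2$ contradicts \eqref{div}. Hence
$\gg^0=\gg^0_*$.

Modulo $\gg_*^1$, an element of $\gg^1$ is
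$g=\alpha\,tx+\beta\,xy^2+\gamma\,ty+\delta\,y^3$. We have
\[
[x^3,g]\equiv-\alpha x^4+(6\beta-\gamma)x^3y+9\delta x^2y^2\pmod t\,,
\]
so $\alpha=\delta=0$ and $\gamma=6\beta$ by \eqref{div}. Then
$[y,g]=5\beta y^2$ lies in $\gg^0$, and $g=0$. Hence $\gg^1=\gg^1_*$.

By \eqref{div}, an element of $\gg^2$ is
$g=t(\alpha x^2+\beta xy+\gamma y^2+\delta t)$. The bracket
\[
[y,g]=\alpha(x^2y-2tx)+\beta xy^2+\gamma y^3+(2\delta-\beta)ty
\]
lies in $\gg^1=\langle x^3,\,x^2y+3tx\rangle$ only if $g=0$. So $\gg^2=0$, and
$\gg^p=0$ for all $p>2$ by transitivity. Thus $\gg=\gg_*$.

Finally, a model containing $\gg_*$ has a core of positive height. It therefore
has dimension $8$, and $\gg_*$ is maximal.
\end{proof}

\end{document}
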